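\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\endproof{\hfill$\square$\medskip}
\def\ve{\varepsilon}

\begin{document}
\title{\bf Failure of Monotonicity for Nash Flows\\ on Series-Parallel Networks of Roads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first recall the point queue model of traffic flow, and the monotonicity conjecture of Correa, Cristi and Oosterwijk: in a Nash equilibrium, drivers who are admitted to a network at a higher rate need no more time to clear it. The conjecture was recently disproved for general networks, but remained open for series-parallel ones.

We then show that it fails in this class too. Computing the marginal effect of one driver, we find a series-parallel network with 17 roads where the completion time increases strictly with the inflow rate, for all large rates and all large populations. We also prove that the loss is limited: if parallel compositions are nested at most $k$ deep, the price of anarchy is at most $1+2^k$.
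\end{abstract}

\section{Introduction}

The point queue model goes back to Vickrey \cite{V}. Every road has a transit time and a capacity, and cars in excess of the capacity wait at its entrance. It is the simplest case of the kinematic wave model \cite{LW,R}, with queues at junctions as in \cite{BH}. A basic question is how well selfish drivers use a network of such roads.

Suppose that $M$ drivers reach a common origin at a constant rate $u$, and head for a common destination. We compare two traffic patterns.
\begin{itemize}
\item[-] In the Nash equilibrium, every driver takes a quickest route, given the choices of the others. The last one arrives at a time $T(u,M)$.
\item[-] In the optimal flow, a planner routes the drivers so that the last one arrives at the earliest possible time $T^{opt}(u,M)$.
\end{itemize}
The ratio $T/T^{opt}$ is the {\it price of anarchy}. The planner can only gain from a larger $u$. Correa, Cristi and Oosterwijk \cite{CCO} conjectured that the same holds in equilibrium, and showed that this would bound the price of anarchy by $e/(e-1)$.

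Chen, Deng and Wang \cite{CDW} proved the conjecture for the networks that are immune to Braess's paradox. These form a proper subclass of the series-parallel networks. A recent counterexample on a general network is reported by Dahlmeier, Paschmanns, Ritter and Skorupinski \cite{DPRS}, who list the series-parallel case as open. We settle this case in the negative.

Our method has a counterpart in the study of optimal departure rates by Bressan and Huang \cite{BHu}. There one inserts a single driver, and uses the Lax formula to find how the arrivals change. We compute the same marginal effect for an equilibrium with route choice. Informally, the two situations compare as follows.

\medskip
{\bf (I)} On a single road, one more departure produces one more arrival, at the end of the characteristic through the departure point. The number of cars that have arrived by a given time never decreases.

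\medskip
{\bf (II)} On parallel routes, one more driver causes congestion to build up sooner, so that the longer routes come into use sooner. If the outflow of these routes is initially low and later high, the early start can eventually produce {\it more} than one additional arrival. The backlog is then smaller than it would have been, and a second family of routes comes into use {\it later}. This second effect can outweigh the first.

\medskip
We turn {\bf (II)} into an exact recursion, in which the deviation from {\bf (I)} can be multiplied by $-2$ any number of times. In the other direction, we use the Lax formula to bound the price of anarchy by a constant depending only on the depth of the network. Earlier constant bounds known to us require that the capacities or the inflow be adapted to the optimal flow \cite{BFA,CCO}, or a topology for which the conjecture holds \cite{CCO,CDW}. We do not determine whether a single constant works for all series-parallel networks.

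Two ingredients are borrowed. A road followed by two parallel roads, which we use as a building block, appears in the pulse network of Cominetti, Correa and Olver \cite{CCOl}. The inequality behind our upper bound is a variant of the adaptive service guarantees of network calculus \cite{LT}.

Section~\ref{s:2} reviews the model. The results are stated in Section~\ref{s:3} and proved in Section~\ref{s:4}. Section~\ref{s:5} describes a procedure for producing counterexamples, and carries it out with explicit numbers. For the general theory of Nash flows over time we refer to \cite{CCL,KS,OSV}.

\section{Queueing models for traffic flow}
\label{s:2}

\subsection{Traffic flow on a single road.}
A road has a {\bf capacity} $\nu>0$ and a {\bf transit time} $\tau\geq0$. Let $U(\theta)$ be the number of cars that have joined it by time $\theta$. This function is continuous and nondecreasing, and vanishes for $\theta\leq0$. Cars are served in order of arrival, and a driver entering at time $\theta$ exits at time
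\begin{equation}\label{exit}
E(\theta)~=~\tau+\max_{s\leq\theta}\Big\{s+\frac{U(\theta)-U(s)}{\nu}\Big\}.
\end{equation}
The map $E$ is nondecreasing. The number of cars that have exited by time $t$ is
\begin{equation}\label{lax}
V(t)~=~\min_s\big\{U(s)+\omega(t-s)\big\},
\end{equation}
where $\omega(t)=\nu(t-\tau)^+$. With a more general convex function $\omega$, this is the Lax formula for a road governed by a scalar conservation law \cite{BH,BHu}.

\subsection{Optima and equilibria on a network of roads.}
A network is an acyclic directed graph, possibly with parallel arcs. It has an origin $o$ and a destination $d$, and every road $e$ lies on a route from $o$ to $d$. Starting at time zero, drivers enter the empty network at $o$, at a constant rate $u>0$. Cars are conserved at all other nodes, until they reach $d$.

Call $\ell_v(\theta)$ the earliest time at which the node $v$ can be reached by a driver leaving at time $\theta$. Thus $\ell_o(\theta)=\theta$.

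\begin{definition}
A traffic pattern is a {\bf Nash flow} if almost every driver follows a route which brings him to $d$ at time $\ell_d(\theta)$, where $\theta$ is his departure time. Its {\bf makespan} is $T(u,M)\doteq\ell_d(M/u)$.
\end{definition}

We shall use the following known facts \cite{CCL,KS,OSV}. A road $e$ from $v$ to $w$ is called {\bf queued} at $\theta$ if $\ell_w(\theta)>\ell_v(\theta)+\tau_e$.
\begin{itemize}
\item[{\bf (N1)}] A Nash flow exists. The functions $\ell_v$ are continuous and nondecreasing, and are the same for all Nash flows.
\item[{\bf (N2)}] Let $x_e(\theta)$ be the number of cars that have entered $e$ by time $\ell_v(\theta)$. These functions are continuous and nondecreasing. For each $\theta$, they form a static flow of value $u\theta$ from $o$ to $d$.
\item[{\bf (N3)}] On any interval where $e$ is queued, $x_e-\nu_e\ell_w$ is constant. A road queued at $\theta$ lies on a route from $o$ to $d$ along which the values $\ell_v(\theta)$ are nondecreasing.
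\end{itemize}
By {\bf (N1)}, the makespan can be computed from any one Nash flow.

The optimal time $H=T^{opt}(u,M)$ is the least time in which $M$ cars can be brought to $d$, leaving $o$ at a rate $\leq u$. By the theorem of Ford and Fulkerson \cite{FF}, it satisfies
\begin{equation}\label{FF}
M~=~\max_y\Big\{H|y|-\sum_e\tau_ey_e\Big\}.
\end{equation}
The maximum is taken over static flows from $o$ to $d$ with $0\leq y_e\leq\nu_e$ and value $|y|\leq u$.

\subsection{Series-parallel networks.}
These networks are built from single roads by two operations. In a {\bf series} composition, the destination of one network is identified with the origin of another. In a {\bf parallel} composition of any number of networks, all origins are identified, and so are all destinations.

A single road has {\bf depth} zero. If all parts have depth $\leq k$, their series composition has depth $\leq k$, and their parallel composition has depth $\leq k+1$. The depth does not limit the number of roads.

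\section{Nash equilibria: one network, different inflow rates}
\label{s:3}

Fix a network and a number of drivers $M>0$. The monotonicity conjecture is the following statement.
\begin{itemize}
\item[{\bf (MC)}] The map $u\mapsto T(u,M)$ is nonincreasing.
\end{itemize}

\subsection{Main results.}
Our first theorem shows that {\bf (MC)} fails at depth two.

\begin{theorem}\label{t:1}
\begin{itemize}
\item[(i)] There is a series-parallel network of depth two, with 17 roads, and there are positive constants $A,B,C,u_0,M_0$, such that
\begin{equation}\label{TuM}
T(u,M)~=~A+\frac MC-\frac B{u-1}\qquad\hbox{for all }u\geq u_0,~M\geq M_0.
\end{equation}
In particular, the makespan is strictly increasing in $u$ on $[u_0,\infty)$.

\item[(ii)] For every $n\geq1$, there is a series-parallel network of depth two, with $11n+4$ roads and with a node $v$ common to all routes, having the following property. For all large $u$ and $t$, the numbers of cars that have reached $v$ and $d$ by time $t$ in a Nash flow are, respectively,
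\begin{equation}\label{amp}
\overline U(t)-b\qquad\hbox{and}\qquad\overline V(t)-\big(1-(-2)^n\big)\,b .
\end{equation}
Here $b=256/(u-1)$, while $\overline U,\overline V$ are affine functions independent of $u$.
\end{itemize}
\end{theorem}

The effect in (i) is permanent: raising the inflow delays every driver after the first $M_0$ by the same amount. Hence, given $u_0\leq u_1<u_2$, the sum of all arrival times is also larger for $u_2$ than for $u_1$, once $M$ is large enough. In (ii), with $n$ even, each additional car passing through $v$ {\it lowers} the number of arrivals by $2^n-1$.

The second theorem shows that, although monotonicity fails, the makespan remains under control.

\begin{theorem}\label{t:2}
On any series-parallel network of depth $\leq k$, for all $u,M>0$ one has
\begin{equation}\label{poa}
T(u,M)~\leq~(1+2^k)\,T^{opt}(u,M).
\end{equation}
Consequently, $T(u_2,M)\leq(1+2^k)\,T(u_1,M)$ whenever $u_1\leq u_2$.
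\end{theorem}

Both theorems are proved in the next section.

\section{Proof of the main results}
\label{s:4}

We begin with a family of networks whose equilibria can be written explicitly.

A {\bf profile} is a convex, piecewise linear function $F$ that vanishes on $(-\infty,0]$. It has finitely many breakpoints $0=\lambda^1<\cdots<\lambda^l$, after which the slopes are $0<\alpha^1<\cdots<\alpha^l\doteq\beta$. We set $\alpha^0=0$.

The {\bf channel} with profile $F$ and delay $\tau$ starts with a road of capacity $\beta$ and transit time $\tau$. If $l=1$, this is the entire channel. If $l>1$, this road is followed by $l$ parallel roads, with capacities and transit times
\begin{equation}\label{chan}
\alpha^i-\alpha^{i-1},\qquad\qquad\lambda^i-\frac{F(\lambda^i)}\beta,\qquad\qquad i=1,\ldots,l.
\end{equation}
The first of these has zero transit time. A {\bf bundle} is a parallel composition of channels. Its depth is at most two.

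Consider a bundle of channels $j=0,\ldots,m$, with profiles $F_j$, final slopes $\beta_j$ and delays $\tau_j$, where $\tau_0=0$. Let the cumulative inflow $U$ be continuous and piecewise linear, with $U(0)=0$ and with positive slopes on $[0,\infty)$. Given times $t_j\geq0$, with $t_0=0$, define for $t\geq0$
\begin{equation}\label{VD}
V(t)\doteq\sum_{j=0}^mF_j(t-t_j),\qquad\theta(t)\doteq U^{-1}(V(t)),\qquad D(t)\doteq t-\theta(t),
\end{equation}
and, for $t\geq t_j$,
\begin{equation}\label{Q}
Q_j(t)~\doteq~F_j(t-t_j)-\beta_j\big(\theta(t)-\theta(t_j)\big).
\end{equation}
As we shall see, $D$ is the travel time, and $Q_j$ is the queue at the entrance of the $j$-th channel.

\begin{lemma}\label{l:1}
Assume that $D$ is nondecreasing, and that $D(t_j)=\tau_j$ and $Q_j\geq0$ for all $j$. Then the inflow can be routed so that every driver takes a quickest route through the bundle, and the driver entering at time $\theta(t)$ exits at time $t$. The cumulative outflow is $V$.
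\end{lemma}

{\bf Proof.} {\bf 1.} Send into the $j$-th channel the inflow $U_j$ defined by $U_j(\theta(t))=F_j(t-t_j)$. By (\ref{VD}), these inflows add up to $U$.

Set $\theta_j=\theta(t_j)=t_j-\tau_j$. The function $U_j$ vanishes up to $\theta_j$. Since $Q_j\geq0$, afterwards it satisfies $U_j(s)\geq\beta_j(s-\theta_j)$. Hence, for $\theta\geq\theta_j$, the maximum in (\ref{exit}) is attained at $s=\theta_j$. A driver who enters the channel at time $\theta(t)$, with $t\geq t_j$, thus leaves its first road at time
\begin{equation}\label{first}
t_j+\frac{F_j(t-t_j)}{\beta_j}.
\end{equation}
The cumulative outflow of this road, at time $s$, is $\beta_j(s-t_j)^+$.

A driver entering at time $\theta(t)$ with $t<t_j$ would find the channel empty. He would exit at time $\theta(t)+\tau_j\geq\theta(t)+D(t)=t$, and so has nothing to gain from it.

\medskip
{\bf 2.} Suppose that all channels are single roads. Then the time in (\ref{first}) equals $t$, and the lemma is proved. Observe also that, for a single road,
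\begin{equation}\label{Qs}
Q_j(t)=\beta_j\big(D(t)-D(t_j)\big).
\end{equation}
In this case $Q_j\geq0$ follows from the monotonicity of $D$.

\medskip
{\bf 3.} In the general case, consider the parallel roads (\ref{chan}) at the end of the $j$-th channel. Starting at time $t_j$, they receive an inflow at the constant rate $\beta_j$. Shift time by $t_j$, and apply step 2 to these roads, using the times $\lambda^i$. The corresponding outflow is $F_j$. The travel time $t-F_j(t)/\beta_j$ is nondecreasing, and at $t=\lambda^i$ it equals the transit time of the $i$-th road. So step 2 applies, and the driver who reaches these roads at the time (\ref{first}) exits at time $t$, along a quickest one.
\endproof

\begin{remark}
{\rm After a common positive constant is added to all delays, each channel can be replaced by a single kinematic wave road, with a piecewise linear concave flux, for which $\omega(t)=F_j(t-\tau_j)$ in (\ref{lax}). Indeed, $F_j$ is nondecreasing with slopes $\leq\beta_j$, so that for $t\geq t_j$ the minimum in (\ref{lax}) is again attained at $s=\theta_j$. The equilibria constructed below therefore also occur in the model of \cite{BH}, on a network with only three nodes. We make no uniqueness claim for that model.}
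\end{remark}

Next, we single out equilibria whose structure is stable under perturbation. A {\bf schedule} consists of
\begin{itemize}
\item a convex, piecewise linear inflow $U$ with finitely many breakpoints, such that $U(\theta)=\theta$ on $[0,1]$ and the slope just after $\theta=1$ is $p_1>1$;
\item profiles $F_0(t)=t^+$ and $F_1,\ldots,F_m$;
\item times $t_0=0$ and $1<t_1<\cdots<t_m$.
\end{itemize}
Define $V,\theta,D,Q_j$ by (\ref{VD})--(\ref{Q}). The {\bf entry rate} and the {\bf exit rate} are
$$p(t)\doteq U'(\theta(t)),\qquad\qquad r(t)\doteq V'(t).$$
Both are nondecreasing step functions, and
\begin{equation}\label{slopes}
D'=1-\frac rp,\qquad\qquad Q_j'=F_j'(\cdot-t_j)-\beta_j\,\frac rp .
\end{equation}
Their jumps at positive times are called {\bf events}, and are of three kinds. An {\it opening} occurs at $t_j$. A {\it widening} is a later breakpoint of $F_j(\cdot-t_j)$. A {\it surge} is a jump of $p$; the first one occurs at $t=1$.

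We say that the schedule is {\bf regular} if
\begin{itemize}
\item[{\bf (H1)}] $r\leq p$ between events, with $r<p$ just before each opening;
\item[{\bf (H2)}] no opening or surge coincides with any other event;
\item[{\bf (H3)}] if $F_j$ has more than one positive slope, then $Q_j>0$ at every event after $t_j$.
\end{itemize}
To a regular schedule we associate the bundle with profiles $F_j$ and delays $\tau_j\doteq D(t_j)$. The assumptions of Lemma~\ref{l:1} then hold. Indeed, $D$ is nondecreasing by {\bf (H1)}, which by (\ref{Qs}) takes care of the single roads. For the other channels, $Q_j$ is linear between events, vanishes at $t_j$, and is positive at all later events. After the last event, $Q_j'=\beta_j(1-r/p)\geq0$.

We now keep this bundle fixed, and remove a few drivers by postponing the first surge. For small $z\geq0$, set
\begin{equation}\label{Uz}
b\doteq(p_1-1)z,\qquad\qquad U^z(\theta)\doteq\begin{cases}\theta&\hbox{if }0\leq\theta\leq1+z,\\ U(\theta)-b&\hbox{if }\theta\geq1+z.\end{cases}
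\end{equation}
Define numbers $\xi_j$ recursively, by $\xi_0=0$ and
\begin{equation}\label{xi}
\xi_j~\doteq~\frac{1-a(t_j-)}{p(t_j)-r(t_j-)},\qquad\hbox{where}\qquad a(t)\doteq\sum_iF_i'(t-t_i)\,\xi_i .
\end{equation}
Notice that $a(t_j-)$ involves only the $\xi_i$ with $i<j$. The following lemma is the main step in the proof of Theorem~\ref{t:1}.

\begin{lemma}\label{l:2}
Consider a regular schedule. For all sufficiently small $z\geq0$, the assumptions of Lemma~\ref{l:1} hold for the same bundle, with inflow $U^z$ and with times $t_j^z\doteq t_j+b\,\xi_j$. Therefore, for all large $t$, the outflow is
\begin{equation}\label{Vz}
V^z(t)~=~V(t)-b\,a_\infty,\qquad\qquad a_\infty\doteq\sum_j\beta_j\xi_j .
\end{equation}
\end{lemma}

\begin{remark}
{\rm The quantity $a(t)$ is the marginal effect of one driver on the number of arrivals up to time $t$. Thus $1-a(t)$ is his effect on the backlog. By (\ref{xi}), the shift in the opening time of a channel is this change in the backlog, divided by the rate $p-r$ at which the backlog grows. Our aim will be to achieve $a_\infty<0$.}
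\end{remark}

{\bf Proof of Lemma~\ref{l:2}.} Mark with a superscript $z$ all the functions obtained from $U^z$ and $t_j^z$.

\medskip
{\bf 1.} Fix $j\geq1$. By {\bf (H2)}, $U$ is linear near $\theta(t_j)>1$, and each $F_i(\cdot-t_i)$ with $i<j$ is linear near $t_j$. Hence, for small $z$, we have the exact identities
$$\begin{aligned}
U^z(t_j^z-\tau_j)&=U(\theta(t_j))-b+p(t_j)\,b\,\xi_j,\\
V^z(t_j^z)&=V(t_j)+r(t_j-)\,b\,\xi_j-b\,a(t_j-).
\end{aligned}$$
By (\ref{VD}) and (\ref{xi}), the right hand sides are equal. This means that $D^z(t_j^z)=\tau_j$.

\medskip
{\bf 2.} The time of every event depends continuously on $z$. By {\bf (H2)}, the order of events is unchanged for small $z$, except that simultaneous widenings may split. The perturbed schedule thus runs through the same pairs of rates $(p,r)$. Within a split group of widenings, $p$ is constant, and $r$ stays below the value reached at the end of the group. It follows that $r^z\leq p^z$, so $D^z$ is nondecreasing.

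\medskip
{\bf 3.} By (\ref{Qs}), $Q_j^z\geq0$ for the single roads. For the other channels, the finitely many strict inequalities in {\bf (H3)} persist by continuity. As before, they imply $Q_j^z\geq0$.

Lemma~\ref{l:1} now gives $V^z(t)=\sum_jF_j(t-t_j-b\,\xi_j)$. For large $t$ this is (\ref{Vz}).
\endproof

It remains to produce the inflow $U^z$ from a constant one. Given a regular schedule, let
$$F_*(\theta)\doteq U(\theta)-(p_1-1)(\theta-1)^+.$$
This is a profile. It has slope $1$ up to the second breakpoint of $U$, and we call its final slope $\beta_*$. The {\bf feeder} is the bundle consisting of
\begin{itemize}
\item the channel with profile $F_*$ and delay $0$;
\item one road with capacity $p_1-1$ and transit time $1$.
\end{itemize}
The {\bf network of the schedule} is the feeder, from $o$ to a node $v$, followed in series by the bundle of the schedule, from $v$ to $d$. It is series-parallel, of depth at most two.

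\begin{lemma}\label{l:3}
Consider the network of a regular schedule. For all sufficiently large $u$, set $z=1/(u-1)$. Then, in a Nash flow, the cumulative arrivals at $v$ and $d$ are $U^z$ and $V^z$.
\end{lemma}

{\bf Proof.} Take $u\geq p_1\beta_*$, so large that $1+z$ precedes the second breakpoint of $U$ and Lemma~\ref{l:2} applies. We use Lemma~\ref{l:1} for the feeder, with inflow $u\theta$ and with times $0$ and $1+z$. The proposed outflow is
$$F_*(t)+(p_1-1)(t-1-z)^+~=~U^z(t).$$
Its slope is at most $\beta_*+p_1-1\leq u$. Hence the travel time $t-U^z(t)/u$ is nondecreasing. At $t=1+z$ it equals $(1+z)(1-1/u)=1$, as required.

Since $F_*(t)\geq t$, we have $U^z\leq p_1F_*$. The queue $F_*-\beta_*U^z/u$ of the first channel is therefore nonnegative, and Lemma~\ref{l:1} applies.

Now route the inflow $U^z$ through the second bundle according to Lemma~\ref{l:2}. Every driver takes a quickest route through each bundle. Since exit times are nondecreasing functions of entry times, he takes a quickest route from $o$ to $d$. We have thus obtained a Nash flow. By {\bf (N1)}, every other Nash flow has the same arrivals at $v$ and $d$.
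\endproof

\subsection{Proof of Theorem~\ref{t:1}.}
We construct a regular schedule for which $a_\infty$ can be computed in closed form.

\medskip
{\bf 1.} Fix integers $q\geq3$ and $k_1,\ldots,k_n\geq2$. Set $r_1=1$ and, for $i=1,\ldots,n$,
\begin{equation}\label{rates}
p_i\doteq(q^{k_i}+1)\,r_i,\qquad\gamma_i\doteq(q-1)\,q^{k_i-1}r_i,\qquad r_{i+1}\doteq r_i+k_i\gamma_i .
\end{equation}
Finally, set $p_{n+1}\doteq r_{n+1}$. Since $k_i(q-1)>q$, we have $p_i<r_{i+1}\leq p_{i+1}$.

After the first surge, the schedule consists of $n$ rounds. The $i$-th round starts with entry rate $p_i$ and exit rate $r_i$. The following events then occur, in this order.
\begin{itemize}
\item[(a)] $k_i$ new channels open, one at a time. The $l$-th one has initial slope $(q-1)q^{l-1}r_i$ and final slope $\gamma_i$. Its opening raises the exit rate to $q^lr_i$. The last one is a single road.
\item[(b)] A surge raises the entry rate to $p_{i+1}$.
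\item[(c)] The first $k_i-1$ new channels widen simultaneously to the slope $\gamma_i$. This raises the exit rate to $r_{i+1}$.
\end{itemize}
Let the $\mu$-th interval between consecutive event times, counting from the first surge, have length $\ve^\mu$. These data determine $V$, the times $t_j$ and the profiles. They also determine $\theta$, through $\theta'=r/p$, and hence the inflow $U$.

\medskip
{\bf 2.} Conditions {\bf (H1)} and {\bf (H2)} hold by construction. To check {\bf (H3)}, consider the $l$-th channel of the $i$-th round. Let its opening be followed by the interval of length $\ve^\mu$. On this interval, (\ref{slopes}) gives
$$Q_j'~=~(q-1)q^{l-1}r_i-\gamma_i\,\frac{q^lr_i}{p_i}~=~\frac{(q-1)q^{l-1}r_i}{q^{k_i}+1}~\doteq~c~>~0.$$
The rates do not depend on $\ve$. At all later events we therefore have $Q_j=c\,\ve^\mu+O(\ve^{\mu+1})$. Fixing $\ve>0$ small enough, we obtain a regular schedule.

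\medskip
{\bf 3.} Let $a_i$ be the value of $a(t)$ at the start of the $i$-th round, so that $a_1=0$ and $a_{n+1}=a_\infty$. We claim that all channels of this round have the same shift,
$$\xi~=~\frac{1-a_i}{p_i-r_i}.$$
For the first one, this is (\ref{xi}). When a channel with initial slope $\alpha$ and shift $\xi$ opens, $1-a$ decreases by $\alpha\xi$, while $p-r$ decreases by $\alpha$. Their ratio therefore remains equal to $\xi$, and the claim follows by induction.

At the end of the round, each of the $k_i$ channels has slope $\gamma_i$. Hence $a_{i+1}=a_i+k_i\gamma_i\xi$. Using (\ref{rates}), we find
$$1-a_{i+1}~=~(1-a_i)\Big(1-\frac{k_i\gamma_i}{p_i-r_i}\Big)~=~(1-a_i)\Big(1-k_i\,\frac{q-1}q\Big).$$
In conclusion,
\begin{equation}\label{prod}
1-a_\infty~=~\prod_{i=1}^n\Big(1-k_i\,\frac{q-1}q\Big).
\end{equation}

\medskip
{\bf 4.} The profile $F_*$ has $n+1$ positive slopes, so the feeder has $n+3$ roads. The second bundle has $1+\sum_i(3k_i-2)$ roads.

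To prove (i), take $n=2$, $q=7$, $k_1=2$ and $k_2=3$. The network then has $17$ roads, and (\ref{prod}) gives
$$1-a_\infty=\Big(-\frac57\Big)\Big(-\frac{11}7\Big)=\frac{55}{49},\qquad\qquad a_\infty=-\frac6{49}.$$
For large $t$ we can write $V(t)=C(t-A)$, where $C=\sum_j\beta_j$ and, by convexity, $A>0$. By Lemmas~\ref{l:2} and \ref{l:3}, for large $u$ and $M$ the makespan satisfies
$$C\big(T(u,M)-A\big)-\frac{(p_1-1)\,a_\infty}{u-1}~=~M.$$
This is (\ref{TuM}), with $B=-(p_1-1)a_\infty/C>0$.

To prove (ii), take $q=4$ and $k_i=4$ for all $i$. Then there are $11n+4$ roads, $p_1=257$, and every factor in (\ref{prod}) equals $-2$. Formula (\ref{amp}) now follows from (\ref{Uz}), (\ref{Vz}) and Lemma~\ref{l:3}.
\endproof

\subsection{Proof of Theorem~\ref{t:2}.}
Fix a Nash flow. Let $H=T^{opt}(u,M)$, and let $y$ attain the maximum in (\ref{FF}).

Consider any part $\mathcal A$ occurring in the series-parallel construction of the network, with origin $v$ and destination $w$. We denote by
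\begin{itemize}
\item $x(\theta)$ the amount of the static flow in {\bf (N2)} that passes through $\mathcal A$;
\item $N$ the amount of the flow $y$ that passes through $\mathcal A$, which we assume to be positive;
\item $h$ the largest transit time of a path from $v$ to $w$ in $\mathcal A$, all of whose roads have $y_e>0$.
\end{itemize}
We shall prove the following inequality of Lax type.
\begin{itemize}
\item[{\bf (C)}] {\it Let $\mathcal A$ have depth $\leq k$, and let $0\leq\theta_0\leq\theta$. Let $Z$ be any number such that $Z\geq\ell_{w'}(\theta_0)$ whenever $w'$ is the endpoint of a road of $\mathcal A$ that is queued at $\theta_0$. Then}
\begin{equation}\label{claim}
\ell_w(\theta)-\frac{x(\theta)}N~\leq~2^kh+\max\Big\{Z-\frac{x(\theta_0)}N,~~\max_{\theta_0\leq s\leq\theta}\Big(\ell_v(s)-\frac{x(s)}N\Big)\Big\}.
\end{equation}
\end{itemize}
The proof is by induction on the construction of $\mathcal A$.

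\medskip
{\bf 1.} Let $\mathcal A$ be a single road, so that $N\leq\nu$ and $h=\tau$. By {\bf (N3)}, the function $\ell_w-x/N$ is nonincreasing on any interval where the road is queued. If the road is queued on all of $[\theta_0,\theta]$, the left hand side of (\ref{claim}) is therefore at most $Z-x(\theta_0)/N$.

Otherwise, let $s$ be the last point of $[\theta_0,\theta]$ at which the road is not queued. The left hand side is then at most $\ell_v(s)+\tau-x(s)/N$. In both cases (\ref{claim}) holds.

\medskip
{\bf 2.} Let $\mathcal A$ be a series composition of two parts. They share the same $x$ and $N$, while $h=h_1+h_2$. Apply {\bf (C)} to the second part. Then bound each term of the inner maximum by applying {\bf (C)} to the first part, with the same $\theta_0$ and $Z$. This gives (\ref{claim}).

\medskip
{\bf 3.} Let $\mathcal A$ be a parallel composition of parts $\mathcal A_i$ of depth $\leq k-1$, and set $\Lambda=2^{k-1}h$. We define $\theta_1$ and $Z_1$ as follows.
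\begin{itemize}
\item If $\ell_w-\ell_v\leq\Lambda$ somewhere in $[\theta_0,\theta]$, let $\theta_1$ be the last such point, and set $Z_1=\ell_v(\theta_1)+\Lambda$.
\item Otherwise, set $\theta_1=\theta_0$ and $Z_1=\max\{Z,\ell_v(\theta_0)\}$.
\end{itemize}
In both cases, $Z_1\geq\ell_v(\theta_1)$ and
\begin{equation}\label{long}
\ell_w(s)>\ell_v(s)+\Lambda\qquad\hbox{for }\theta_1<s\leq\theta.
\end{equation}
Moreover, the pair $(\theta_1,Z_1)$ can be used in {\bf (C)} for every $\mathcal A_i$. In the second case this is clear. In the first case, note that any route using a road of $\mathcal A$ later passes through $w$. By {\bf (N3)}, the endpoint $w'$ of a road of $\mathcal A$ queued at $\theta_1$ thus satisfies $\ell_{w'}(\theta_1)\leq\ell_w(\theta_1)\leq Z_1$.

Consider a part with $N_i>0$, so that $h_i\leq h$. Define
$$g_i(s)\doteq\ell_v(s)-\frac{x_i(s)}{N_i},\qquad\qquad c_i\doteq Z_1-\frac{x_i(\theta_1)}{N_i}~\geq~g_i(\theta_1).$$
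We claim that $g_i\leq c_i$ on $[\theta_1,\theta]$. If not, $g_i$ attains its maximum at some $s>\theta_1$, with $g_i(s)>c_i$. Applying {\bf (C)} to $\mathcal A_i$ on $[\theta_1,s]$, we obtain $\ell_w(s)\leq\Lambda+\ell_v(s)$. This contradicts (\ref{long}).

Applying {\bf (C)} to $\mathcal A_i$ on $[\theta_1,\theta]$, we now have
$$N_i\big(\ell_w(\theta)-\Lambda-Z_1\big)~\leq~x_i(\theta)-x_i(\theta_1).$$
The same holds trivially when $N_i=0$. Summing over $i$ gives
$$\ell_w(\theta)-\frac{x(\theta)}N~\leq~\Lambda+Z_1-\frac{x(\theta_1)}N.$$
By the definition of $Z_1$, this implies (\ref{claim}), since $2\Lambda=2^kh$. The proof of {\bf (C)} is complete.

\medskip
{\bf 4.} We apply {\bf (C)} to the whole network. Here $x(s)=us$, $\ell_o(s)=s$ and $N=|y|\leq u$. By (\ref{FF}) we have $0<M\leq NH$. We also have $h\leq H$, because removing some flow from a route longer than $H$ would increase the expression in (\ref{FF}).

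No road is queued at $\theta_0=0$, so we can take $Z=0$. Since $s-us/N\leq0$, the maximum in (\ref{claim}) equals zero. Taking $\theta=M/u$, we obtain
$$T(u,M)~\leq~\frac MN+2^kh~\leq~(1+2^k)H.$$
This proves (\ref{poa}). The last assertion follows from $T^{opt}(u_2,M)\leq T^{opt}(u_1,M)\leq T(u_1,M)$.
\endproof

\section{A procedure to construct counterexamples}
\label{s:5}

The above analysis reduces the search for counterexamples to elementary arithmetic.
\begin{itemize}
\item[(i)] Choose a sequence of openings, widenings and surges, together with their rates, so that {\bf (H1)} and {\bf (H2)} hold.
\item[(ii)] Compute $a_\infty$ from (\ref{xi}). This depends only on the rates and on the order of the events. Proceed if $a_\infty<0$.
\item[(iii)] Choose the times of the events so that {\bf (H3)} holds, using (\ref{slopes}).
\item[(iv)] Read off the delays $\tau_j=t_j-\theta(t_j)$, build the channels by (\ref{chan}), and place the feeder in front.
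\end{itemize}
By Lemmas~\ref{l:2} and \ref{l:3}, the resulting network satisfies (\ref{TuM}) with $B>0$.

\medskip
{\bf Example.} Consider the following schedule. The last two columns refer to the right endpoint of each interval.
$$\begin{array}{c|r|r|r|l}
t&p&r&\theta&\hbox{event}\\ \hline
{[0,\,1]}&1&1&1&\hbox{surge}\\
{[1,\,101]}&100&1&2&\hbox{channel 1 opens}\\
{[101,\,1101]}&100&10&102&\hbox{channel 2 opens}\\
{[1101,\,1102]}&100&100&103&\hbox{surge}\\
{[1102,\,2102]}&10^5&100&104&\hbox{channel 1 widens}\\
{[2102,\,7102]}&10^5&180&113&\hbox{channel 3 opens}\\
{[7102,\,10102]}&10^5&2000&173&\hbox{channel 4 opens}\\
{[10102,\,10142]}&10^5&20000&181&\hbox{channel 5 opens}\\
{[10142,\,10143]}&10^5&10^5&182&\hbox{surge}\\
{[10143,\,10243]}&10^7&10^5&183&\hbox{channels 3 and 4 widen}\\
{[10243,\,\infty)}&10^7&240180&&
\end{array}$$
The second bundle then consists of the following channels.
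$$\begin{array}{l|rrrrrr}
j&0&1&2&3&4&5\\ \hline
\hbox{delay }\tau_j&0&99&999&6989&9929&9961\\
\hbox{initial slope}&1&9&90&1820&18000&80000\\
\hbox{final slope }\beta_j&1&89&90&80000&80000&80000\\
\hbox{second breakpoint}&&2001&&3141&141&
\end{array}$$
The feeder consists of a road with capacity $99$ and transit time $1$, and of a channel whose profile has slopes $1$, $99901$ and $9999901$, with breakpoints $0$, $103$ and $182$. Altogether, the network has 7 nodes and 17 roads.

Conditions {\bf (H1)} and {\bf (H2)} can be read from the first table. For {\bf (H3)}, (\ref{slopes}) gives
$$\begin{array}{lll}
Q_1(1101)=100,&Q_1(1102)=20,&\\
Q_3(10102)=660000,&Q_3(10142)=92800,&Q_3(10143)=14620,\\
Q_4(10142)=80000,&Q_4(10143)=18000.&
\end{array}$$
After the last time listed, each of these queues increases.

With $z=1/(u-1)$ and $b=99z$, (\ref{xi}) shows that channels 1 and 2 open later by $z$, while channels 3, 4 and 5 open earlier by $4z/4991$. The second and third surges do not move, because $a=1$ at both. For $u\geq10^9>p_1\beta_*$, these shifts are far too small to affect the order of events or the signs of the $Q_j$. For $t\geq10243$ we therefore have
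$$V^z(t)-V(t)~=~-179\,z+240000\cdot\frac{4z}{4991}~=~\frac{66611}{4991}\,z .$$
Since $V(10243)=17910201$, for all $u\geq10^9$ and $M\geq17910202$ the makespan is
$$T(u,M)~=~10243+\frac1{240180}\Big(M-17910201-\frac{66611}{4991\,(u-1)}\Big).$$
This is strictly increasing in $u$.

The increase is numerically very small. However, equilibria depend continuously on capacities and transit times \cite{OSV}. For any two fixed inflow rates in the above range and any fixed $M\geq17910202$, the violation of {\bf (MC)} therefore persists under sufficiently small changes of these data.

\begin{thebibliography}{99}

\bibitem{BFA} U.~Bhaskar, L.~Fleischer, and E.~Anshelevich, A Stackelberg strategy for routing flow over time. {\it Games Econom. Behav.} {\bf 92} (2015), 232--247.

\bibitem{BH} A.~Bressan and K.~Han, Existence of optima and equilibria for traffic flow on networks. {\it Netw. Heterog. Media} {\bf 8} (2013), 627--648.

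\bibitem{BHu} A.~Bressan and Y.~Huang, Globally optimal departure rates for several groups of drivers. arXiv:1901.05576 (2019).

\bibitem{CDW} X.~Chen, X.~Deng, and C.~Wang, Network topology that excludes Braess's paradox and maintains monotonicity in flows over time. arXiv:2609.32738 (2026).

\bibitem{CCL} R.~Cominetti, J.~Correa, and O.~Larr\'e, Dynamic equilibria in fluid queueing networks. {\it Oper. Res.} {\bf 63} (2015), 21--34.

\bibitem{CCOl} R.~Cominetti, J.~Correa, and N.~Olver, Long-term behavior of dynamic equilibria in fluid queuing networks. {\it Oper. Res.} {\bf 70} (2022), 516--526.

\bibitem{CCO} J.~Correa, A.~Cristi, and T.~Oosterwijk, On the price of anarchy for flows over time. {\it Math. Oper. Res.} {\bf 47} (2022), 1394--1411.

\bibitem{DPRS} N.~Dahlmeier, P.~Paschmanns, L.~Ritter, and R.~Skorupinski, Optimizing the steady-state travel time of Nash flows over time with capacity increases. arXiv:2611.12486 (2026).

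\bibitem{FF} L.~R.~Ford and D.~R.~Fulkerson, Constructing maximal dynamic flows from static flows. {\it Oper. Res.} {\bf 6} (1958), 419--433.

\bibitem{KS} R.~Koch and M.~Skutella, Nash equilibria and the price of anarchy for flows over time. {\it Theory Comput. Syst.} {\bf 49} (2011), 71--97.

\bibitem{LT} J.-Y.~Le Boudec and P.~Thiran, {\it Network Calculus}. Lecture Notes in Computer Science {\bf 2050}, Springer, 2001.

\bibitem{LW} M.~Lighthill and G.~Whitham, On kinematic waves. II. A theory of traffic flow on long crowded roads. {\it Proc. Roy. Soc. London A} {\bf 229} (1955), 317--345.

\bibitem{OSV} N.~Olver, L.~Sering, and L.~Vargas Koch, Continuity, uniqueness and long-term behavior of Nash flows over time. {\it Proc. 62nd IEEE Symposium on Foundations of Computer Science}, 2021; arXiv:2111.06877.

\bibitem{R} P.~I.~Richards, Shock waves on the highway. {\it Oper. Res.} {\bf 4} (1956), 42--51.

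\bibitem{V} W.~Vickrey, Congestion theory and transport investment. {\it Amer. Econom. Rev.} {\bf 59} (1969), 251--260.

\end{thebibliography}
\end{document}
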